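# The Kesten–Goldie theorem for Markov-dependent coefficients, without irreducibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove exact power-law tails for affine recursions driven by a Markov chain that need not be irreducible or mixing, and we determine when each tail constant is positive. Roitershtein's theorem then extends from bounded coefficients to Goldie's critical moments, with convergence uniform in the initial state. The same conclusion holds for chains of infinite order on any alphabet under summable variations, and this summability condition is sharp.

## 1. Setting and earlier results

Let $\mathcal X$ be a standard Borel space and $P(x;dy,da,db)$ a probability kernel from $\mathcal X$ to $\mathcal X\times\mathbb R^2$. Under $P_x$ we have $X_0=x$, and given the past $\mathcal F_{n-1}$, the triple $(X_n,A_n,B_n)$ has law $P(X_{n-1};\cdot)$. Put
$$\Pi_n=A_1\cdots A_n,\qquad S_n=\log|\Pi_n|,\qquad R_n=\sum_{k=1}^n\Pi_{k-1}B_k,\qquad R=\lim_n R_n .$$
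With $\theta$ the shift, $R=R_n+\Pi_n\,R\circ\theta^n$. For stationary coefficients, $R$ is the stationary solution of the time-reversed linear recursion.

The best results I know giving $P(\pm R>t)\sim K_\pm t^{-\kappa}$ are the following.

- **I.i.d. coefficients.** This is due to Kesten [12] and Goldie [9], under $E|A|^\kappa=1$ and $E[|A|^\kappa\log^+|A|+|B|^\kappa]<\infty$. Guivarc'h and Le Page [10] showed that $K_+>0$ exactly when $R$ is unbounded above.
- **Finite state space.** See de Saporta [6] and, with Goldie's moments, Alsmeyer and Behme [2].
- **General state space.** Roitershtein [16] assumes irreducibility, uniformly integrable transition densities, and bounded $|A|$, $1/|A|$ and $|B|$. Collamore [5] allows unbounded positive $A$ for Harris chains. He assumes minorization, spread-out increments and moments of order above $\kappa$, and does not characterize positivity. Korshunov [14] treats chains with an atom, under conditions on regeneration cycles.
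- **Infinite memory.** Ghosh et al. [8] treat finite alphabets, exponentially fading memory and bounded coefficients.

All these results for dependent coefficients rest on Harris recurrence or regeneration.

## 2. Results

### 2.1 A general theorem

We also write $Q[\,\cdot\,]$ for integration against a measure $Q$. Put $y^{\langle\kappa\rangle}=|y|^\kappa\operatorname{sgn}y$.

**(H1)** There are $\kappa>0$ and a measurable $h:\mathcal X\to(0,\infty)$ such that
$$Q(x;dy,da,db)=|a|^\kappa\,\frac{h(y)}{h(x)}\,P(x;dy,da,db)$$
is a probability kernel. Under $Q$ the chain has an ergodic stationary law $\pi$, the variable $S_1$ is $Q_\pi$-integrable, and $\mu=Q_\pi[S_1]>0$. We put $\nu=\pi/h$.

**(H2)** $P_\pi$-a.s., $\Pi_n\to0$ and $R_n$ converges.

**(H3)** $E_\nu\big|R^{\langle\kappa\rangle}-(R-B_1)^{\langle\kappa\rangle}\big|<\infty$.

For $\kappa\le1$, (H3) follows from $E_\nu|B_1|^\kappa<\infty$. For $\kappa>1$ it suffices that, in addition, $E_\nu[|B_1||R-B_1|^{\kappa-1}]<\infty$. The usual nonarithmetic condition is:

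**(N)** There are no $\alpha>0$ and measurable $\beta$ such that $S_1\in\beta(X_0)-\beta(X_1)+\alpha\mathbb Z$, $Q_\pi$-a.s.

Fix a separable metric $d$ generating the σ-field of $\mathcal X$. An *asymptotic pair* is a joint law $\Gamma$ of two paths $\omega,\omega'$ with three properties:

1. The laws of $X_0$ and $X_0'$ are absolutely continuous with respect to $\pi$.
2. Given $(X_0,X_0')$, the laws of $\omega$ and $\omega'$ are absolutely continuous with respect to $Q_{X_0}$ and $Q_{X'_0}$, respectively.
3. Almost surely $d(X_n,X_n')\to0$, and $\Pi_n'/\Pi_n$ tends to a finite limit $J\ne0$.

We put $D=\log|J|$. Either of the following conditions replaces irreducibility.

**(C1)** (N) holds, and for some asymptotic pair the law of $(X_0,X_0')$ is absolutely continuous with respect to $\pi\otimes\pi$.

**(C2)** For some asymptotic pair, $X_0=X_0'$, $J>0$, and almost surely the law of $D$ given $X_0$ is not carried by any group $\alpha\mathbb Z$.

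**Theorem 1.** Assume (H1)–(H3). For $\epsilon=\pm1$ put
$$F(x,\epsilon,t)=\frac{t^\kappa P_x(\epsilon R>t)}{h(x)},\qquad c_*=\frac{E_\nu\big[|R|^\kappa-|R-B_1|^\kappa\big]}{\kappa\mu}.$$
There is a function $c\ge0$ with $c(x,1)+c(x,-1)=c_*$ such that, as $t\to\infty$:

(a) $\frac1{\log t}\int_1^tF(x,\epsilon,s)\frac{ds}s\to c(x,\epsilon)$ in $\pi$-measure.

(b) Under (C1) or (C2), $F(x,\epsilon,t)\to c(x,\epsilon)$ in $\pi$-measure.

(c) If the $Q$-chain is irreducible and (N) holds, then $F(x,\epsilon,t)\to c(x,\epsilon)$ for $\pi$-a.e. $x$.

(d) For $\pi$-a.e. $x$, $c(x,\epsilon)>0$ if and only if $\epsilon R$ is unbounded above under $P_x$. Also, $c_*=0$ if and only if $R$ is $P_x$-a.s. constant for $\pi$-a.e. $x$.

(e) If some measurable $\sigma:\mathcal X\to\{\pm1\}$ satisfies $\sigma(X_0)A_1\sigma(X_1)>0$ $Q_\pi$-a.s., then $c(x,\epsilon)$ depends only on $\epsilon\sigma(x)$. Otherwise $c\equiv c_*/2$.

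For nonnegative coefficients (H3) is necessary: if (H1) and (H2) hold but (H3) fails, the average in (a) with $\epsilon=1$ tends to $\infty$ in measure.

**Example without mixing.** Let $(\sigma_n,B_n)$ be *any* positive stationary ergodic sequence with $E[\sigma_1^2+B_1]<\infty$. Let $\log A_n=\sigma_nZ_n-\sigma_n^2/2$, with independent standard normal $Z_n$. Take as the state the whole future of $(\sigma_n,B_n)$. Then $\kappa=1$, $h=1$ and $\mu=E\sigma_1^2/2$. Resampling $Z_1$ gives (C2). Hence $tP(R>t\mid(\sigma_n,B_n)_n)\to2EB_1/E\sigma_1^2$ in probability.

### 2.2 Explicit hypotheses and uniform convergence

Theorem 1 assumes that $h$ and $\pi$ exist. We construct them in two settings. Let $\lambda$ be a stationary law of $X$ under $P$, and put $\Lambda(s)=\limsup\frac1n\log E_\lambda|\Pi_n|^s$. Our moment condition is
$$\int_0^\infty s^{\kappa-1}\sup_xP_x(|A_1|+|B_1|>s)\,ds<\infty,\qquad \sup_xE_x\big[|A_1|^\kappa\log^+|A_1|\big]<\infty.\tag{M}$$
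For i.i.d. coefficients this is exactly Goldie's condition.

**Setting I.** The law $\lambda$ is ergodic and (M) holds. For some $m$, the laws $P_x(X_m\in\cdot)$ are uniformly absolutely continuous with respect to $\lambda$. Finally, $\sup_xP_x(|A_1|\le\delta)\to0$ as $\delta\to0$.

**Setting II (infinite memory).** Let $(\mathsf E,\rho)$ be a standard probability space of letters. Let $\mathcal X=\mathsf E^{\{\dots,-1,0\}}$, and let $x\zeta$ denote $x$ with the letter $\zeta$ appended. Let $\operatorname{var}_kf$ be the supremum of $|f(x)-f(x')|$ over pairs with the same last $k$ letters. Call a measurable $f$ *quasilocal* if it is bounded and $\operatorname{var}_kf\to0$.

Given the past, the letter $\zeta_n$ has law $p(X_{n-1}\zeta)\rho(d\zeta)$, where $p>0$, and
$$X_n=X_{n-1}\zeta_n,\qquad A_n=a(X_n)\ne0,\qquad B_n=b(X_n)\,b^*(\zeta_n).$$
We assume that $b$ is quasilocal, $b^*\ge0$, $\operatorname{sgn}a$ depends on finitely many letters, and
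$$\sum_{k\ge1}\big(\operatorname{var}_k\log p+\operatorname{var}_k\log|a|\big)<\infty,\qquad E_\lambda\big[|A_1|^\kappa\log^+|A_1|+b^*(\zeta_1)^\kappa\big]<\infty .$$

**Theorem 2.** In Setting I or II, suppose that $\Lambda(\kappa)=0$, that $\Lambda(s)<0$ for some $s\in(0,\kappa)$, and that (N) holds with $P_\lambda$ in place of $Q_\pi$. Then
$$t^\kappa P_x(\epsilon R>t)\longrightarrow K(x,\epsilon)\quad\text{uniformly in }x\in\mathcal X .$$
Here $K(x,1)+K(x,-1)=c_*h(x)$, with $h$ and $1/h$ bounded. We have $c_*=0$ if and only if some measurable $r$ satisfies
$$B_1+A_1r(X_1)=r(X_0)\qquad P_\lambda\text{-a.s.}\tag{1}$$
In Setting I, for $\lambda$-a.e. $x$, $K(x,\epsilon)>0$ if and only if $\epsilon R$ is unbounded above under $P_x$.

Integrating against $\lambda$ gives the stationary tails. For positive coefficients, the formula for $c_*$ shows that $c_*>0$.

**Comparison with [16].** Setting I contains Assumption 1.2 there. A countably generated state space can be coded by 0–1 sequences. Restrict to an absorbing set of full $\lambda$-measure on which the coefficient bounds hold and which avoids the singular part of the reference measure in (A3). This gives Setting I, while (A6) and (A7) give the remaining hypotheses.

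Thus Theorem 2 removes the boundedness assumptions (A4) and (A5), makes the convergence uniform, and decides which tail constants vanish. Setting II removes the three restrictions of [8] listed above. Theorem 1 also dispenses with (A2) and (A3).

**Proposition 3 (sharpness).**

(a) Let $w_k\downarrow0$ with $\sum w_k=\infty$. There is a model with i.i.d. letters, $B\equiv1$, bounded $\log a$ and $\operatorname{var}_k\log a\le w_k$ for which $\liminf_t tP_\lambda(R>t)=0$. It satisfies every hypothesis of Theorem 2 in Setting II with $\kappa=1$ except summability, and (1) has no solution.

(b) Conditions (H1)–(H3) and (N) alone do not imply the conclusion of Theorem 1(b).

## 3. A Markov renewal theorem

The main tool needs neither Harris recurrence, as in [1], nor the continuity hypotheses of Kesten [13]. The cross-section in Step 1 is standard in Palm theory (see [4]). Step 3 uses a classical energy estimate. Step 4 is a form of Hopf's argument, with couplings in the spirit of [11].

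For $g\in L^1(\pi\otimes dt)$ put
$$Ug(x,t)=Q_x\Big[\sum_{n\ge0}g(X_n,t-S_n)\Big],\qquad \bar g=\mu^{-1}\iint g\,d\pi\,dt .$$

**Theorem 4.** Let $Q,\pi,\mu$ be as in (H1). There are sets $\mathcal X_\ell$ increasing to a set of full measure such that the following hold, with $\|\cdot\|_\ell$ the norm of $L^1(\mathcal X_\ell,\pi)$.

(i) $\sup_{t\ge0}\big\|T^{-1}\int_t^{t+T}Ug(\cdot,s)\,ds-\bar g\big\|_\ell\to0$ as $T\to\infty$.

(ii) Under (C1) or (C2), $\int_t^{t+1}\|Ug(\cdot,s)-\bar g\|_\ell\,ds\to0$ as $t\to\infty$.

### Step 1: uniform integrability

Extend $Q_\pi$ to a two-sided stationary ergodic law $\mathbf Q$ on a path space $\Omega$, with $S_0=0$. Then $S_n/n\to\mu$ as $n\to\pm\infty$. The map $\tau(\omega,s)=(\theta\omega,s-S_1)$ preserves $\mathfrak m=\mathbf Q\otimes ds$. Almost every orbit meets
$$\mathcal D=\{(\omega,s):\ \sup_{n<0}S_n\le s<0\}$$
exactly once, at the first $n$ with $S_n>s$. The running maximum $\sup_{k\le n}S_k\sim n\mu$ has stationary ergodic increments of mean $\mathfrak m(\mathcal D)$. Hence $\mathfrak m(\mathcal D)=\mu$.

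Let $\Omega_\ell$ be the event that $\sup_{n\le0}S_n\le\ell$ and at most $\ell$ indices $n\le0$ have $|S_n|\le1$. An orbit meets $\Omega_\ell\times[t,t+1]$ at most $\ell$ times, as one sees from the last of any finite set of visits. So every $\tau$-invariant $W\ge0$ satisfies
$$\int_t^{t+1}\mathbf Q[W(\cdot,s);\Omega_\ell]\,ds\le\ell\int_{\mathcal D}W\,d\mathfrak m .\tag{2}$$
Put $\mathcal X_\ell=\{x:\mathbf Q(\Omega_\ell\mid X_0=x)\ge1/2\}$. By the Markov property, every function $w\ge0$ of the forward path satisfies
$$Q_\pi[w;X_0\in\mathcal X_\ell]\le2\,\mathbf Q[w;\Omega_\ell].\tag{3}$$
The function $\hat g(\omega,s)=\sum_{n\in\mathbb Z}g(X_n,s-S_n)$ is $\tau$-invariant, and $\int_{\mathcal D}\hat g\,d\mathfrak m=\iint g$. Therefore
$$\int_t^{t+1}\big\|U|g|(\cdot,s)\big\|_\ell\,ds\le2\ell\|g\|_1 .\tag{4}$$
By (4), linearity and density, we may assume that $g$ is nonnegative, bounded, Lipschitz, and zero for $|t|>t_0$. Put
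$$u=Ug,\qquad G_t=\sum_{n\ge0}g(X_n,t-S_n),\qquad N_t=\#\{n\ge0:|t-S_n|\le t_0+1\}.$$
On $[t-1,t+1]$, both $s\mapsto G_s$ and its Lipschitz constant are at most $CN_t$.

Apply (2) and (3) to $W1_{\{W>L\}}$, where $W=\#\{n\in\mathbb Z:|s-S_n|\le t_0+2\}$, and let $L\to\infty$. This shows that $(N_t)$ is uniformly integrable on $\{X_0\in\mathcal X_\ell\}$. So are the $G_t$ and their conditional expectations.

Write $u_t(x)=u(x,t+\cdot)$, an element of $C(\mathbb R)$ with the locally uniform topology. The functions $\Theta_t(x)=\sum_{j\in\mathbb Z}2^{-|j|}Q_x[N_{t+j}]$ are bounded in $\|\cdot\|_\ell$. By Arzelà–Ascoli, a bound on $\Theta_t(x)$ confines $u_t(x)$ to a compact set. In particular, $(u_t(X_0))_t$ is tight.

### Step 2: proof of (i)

By the ergodic theorem, $W_T=T^{-1}\int_0^T\hat g(\omega,s+r)\,dr\to\bar g$ almost everywhere. Also $\int_{\mathcal D}W_T\,d\mathfrak m=\bar g\,\mathfrak m(\mathcal D)$. Scheffé's lemma gives $\eta_T:=\int_{\mathcal D}|W_T-\bar g|\,d\mathfrak m\to0$.

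On $\Omega_\ell$ we have $\hat g(\cdot,s)=G_s$ for $s>t_0+\ell$. Thus (2), (3) and Jensen's inequality give, for $t>t_0+\ell$,
$$\int_t^{t+1}\Big\|T^{-1}\int_s^{s+T}u(\cdot,r)\,dr-\bar g\Big\|_\ell ds\le2\ell\eta_T .$$
By (4), moving $s$ a bounded distance changes the norm by $O(1/T)$. This proves (i).

### Step 3: asymptotic invariance

The Markov operator $\mathcal Kw(x,t)=Q_x[w(X_1,t-S_1)]$ preserves $\pi\otimes dt$. For $0<z<1$ put $v=L\wedge\sum_nz^n\mathcal K^ng$. Then $v\ge z\mathcal Kv$ and $\iint(v-z\mathcal Kv)=(1-z)\iint v\le\|g\|_1$. Hence
$$\int_{\mathbb R} Q_\pi\big[(v(X_1,t-S_1)-v(X_0,t))^2\big]dt=2\iint v(v-\mathcal Kv)\le2\iint v(v-z\mathcal Kv)\le2L\|g\|_1 .$$
Letting $z\uparrow1$, Fatou's lemma gives the same bound on the left side for $v=u\wedge L$. The contribution of a window $[t-r,t+r]$ therefore tends to zero as $t\to\infty$.

The pair $(u_t(X_0),u_{t-S_1}(X_1))$ is tight. Since $L$ and $r$ are arbitrary, each of its limit laws is carried by the diagonal. Iterating, for fixed $n$,
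$$u_{t-S_n}(X_n)-u_t(X_0)\to0\quad\text{in }C(\mathbb R),\text{ in }Q_\pi\text{-probability}.\tag{5}$$
The Markov property and uniform integrability now give
$$Q_\pi[G_t\mid\mathcal F_n]-u(X_0,t)\to0\quad\text{in }L^1\text{ on }\{X_0\in\mathcal X_\ell\}.\tag{6}$$

### Step 4: asymptotic pairs

We show that every asymptotic pair satisfies
$$u_t(X_0)-u_{t+D}(X_0')\to0\quad\text{in }C(\mathbb R),\text{ in }\Gamma\text{-probability}.\tag{7}$$

Let $\gamma$ be the law of $(X_0,X_0')$. Let $\psi$ be the density of $(X_0,X'_0,\omega)$ with respect to $\gamma(dx,dx')Q_x(d\omega)$, and define $\psi'$ symmetrically. Let $\mathcal Z\subset\mathcal X_\ell^2$ be the set where the $\pi$-densities of both marginals of $\gamma$ are at most $\ell$. The event
$$H=\{(X_0,X_0')\in\mathcal Z,\ \max(\psi,\psi',|D|)\le\ell\}$$
has probability tending to 1 as $\ell\to\infty$. On $H$, the counts $N_t(\omega)$ and $N_t(\omega')$ are uniformly integrable.

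For any event $H'\subset H$ and measurable functions $|k_t|\le1$, we claim that
$$\Gamma\big[k_t(X_0,X_0')\,(G_t(\omega)-u(X_0,t));H'\big]\to0 .\tag{8}$$
The left side equals $\int k_t\,Q_x[\psi_{H'}(G_t-u(x,t))]\,d\gamma$ for a density $0\le\psi_{H'}\le\ell1_{\mathcal Z}$. The first marginal of $\gamma|_{\mathcal Z}$ is at most $\ell\pi|_{\mathcal X_\ell}$. Replace $\psi_{H'}$ by $Q_x[\psi_{H'}\mid\mathcal F_n]$. By martingale convergence and uniform integrability, the error tends to zero as $n\to\infty$, uniformly in $t$. After the replacement, the integral tends to zero by (6). This proves (8), and the same holds for $\omega'$.

Split $H$ into the finitely many events $H\cap\{j\delta\le D<(j+1)\delta\}$. On each, apply (8) and its counterpart for $\omega'$, with $k_t=\operatorname{sgn}(u(x,t)-u(x',t+j\delta))$. Summing over $j$ and using the Lipschitz bound, we get
$$\limsup_t\Gamma\big[|u(X_0,t)-u(X_0',t+D)|;H\big]\le\limsup_t\Gamma\big[|G_t(\omega)-G_{t+D}(\omega')|;H\big]+C_\ell\,\delta .$$
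Any fixed number of terms of the two sums on the right vanish for large $t$. Moreover $d(X_n,X_n')+|S_n'-S_n-D|\to0$. Hence $|G_t(\omega)-G_{t+D}(\omega')|\le o(1)N_t(\omega)$ almost surely, and the upper limit on the right is zero by uniform integrability. Let $\delta\to0$ and then $\ell\to\infty$. Tightness gives (7).

### Step 5: proof of (ii)

It suffices to prove that, for each fixed $r$,
$$u_{t+r}(x)-u_t(x)\to0\quad\text{in }\pi\text{-measure}.\tag{9}$$
Indeed, uniform integrability then gives $\|u(\cdot,t)-T^{-1}\int_t^{t+T}u(\cdot,s)ds\|_\ell\to0$ for each $T$, and (i) finishes the proof.

*Assume (C1).* Any sequence tending to infinity has a subsequence $t_k$ along which (5), with $n=1$, and (7) hold almost surely. By disintegration and Fatou's lemma, we can fix $x'$ such that:

- the law of $X_0$ given $X_0'=x'$ is absolutely continuous with respect to $\pi$;
- given $X_0'=x'$, (7) holds almost surely along $t_k$;
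- $\liminf_k\Theta_{t_k}(x')<\infty$.

Along a further subsequence, $u_{t_k}(x')$ converges to some $w\in C(\mathbb R)$. Consider the set of $x$ for which $u_{t_k}(x)$ converges to a translate of $w$. It has positive measure by (7) and is invariant by (5), so it has full measure.

Suppose $w$ is not constant. Its group of periods is then contained in some $\alpha\mathbb Z$. Modulo this group, $s\mapsto w(\cdot-s)$ is a continuous injection, so it has a Borel inverse. We can therefore write the limit as $w(\cdot-\beta(x))$ with $\beta$ measurable. By (5), $S_1\in\beta(X_0)-\beta(X_1)+\alpha\mathbb Z$ almost surely, contradicting (N). So $w$ is constant, and (9) follows.

*Assume (C2).* Let $D_1,D_2,\dots$ be conditionally independent copies of $D$ given $X_0$. Call a random variable $D'$ *good* if $u_{t+D'}(X_0)-u_t(X_0)\to0$ in probability in $C(\mathbb R)$. By (7), each $D_i$ is good.

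Good variables form a group. They are closed under measurable selection from a countable family and, by tightness, under uniform limits. The $D_i$ almost surely generate a dense subgroup of $\mathbb R$, so every constant is good. Thus (9) holds on a set of positive $\pi$-measure. The chain almost surely visits that set, so (5) gives (9) on all of $\mathcal X$. ∎

## 4. Proof of Theorem 1

### Reduction to $A\ge0$

Put $\epsilon_n=\epsilon_{n-1}\operatorname{sgn}A_n$, with $\operatorname{sgn}0=1$. The chain $\hat X_n=(X_n,\epsilon_n)$ with coefficients $(|A_n|,\epsilon_{n-1}B_n)$ has series $\epsilon_0R$. Its tilted kernel $\hat Q$ preserves $\hat\pi=\pi\otimes\text{uniform}$.

By ergodicity of $\pi$, a nontrivial invariant set has exactly one point in almost every fibre. It is therefore the graph of a function $\sigma$ as in (e). If such a $\sigma$ exists, the graphs of $\pm\sigma$ carry two ergodic copies of the original tilted chain, and we treat each separately.

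Otherwise $\hat\pi$ is ergodic, and the hypotheses lift as follows.

- For (N), add the two arithmetic relations for $\epsilon_0=\pm1$ and divide by 2.
- For (C1), choose independent uniform initial signs and condition on $\epsilon_0\epsilon_0'J>0$. For (C2), choose equal initial signs.
- If $Q$ is irreducible, then $\varrho=\sum_{n\ge1}2^{-n}\hat Q^n(\hat x,\cdot)$ has a nonzero $\hat\pi$-absolutely continuous part $\varrho_a$. Since $\varrho_a\hat Q\le2\varrho_a$, the set where its density is positive is invariant, hence of full measure. So $\hat Q$ is irreducible.

It now suffices to treat $A\ge0$ and to show that the two tail constants are
$$c_\pm=(\kappa\mu)^{-1}E_\nu\big[R_\pm^\kappa-(R-B_1)_\pm^\kappa\big].$$
Applying this to each ergodic component gives (e) and $c(x,1)+c(x,-1)=c_*$.

### Convergence

We treat the right tail; for the left tail replace $B$ by $-B$. Following Goldie [9], put $f(x,t)=F(x,1,e^t)$ and $g=f-\mathcal Kf$. For $\pi$-a.e. $x$,
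$$\mathcal K^nf(x,t)=e^{\kappa t}P_x(R-R_n>e^t)/h(x)\to0\qquad(n\to\infty).$$
By Fubini's theorem and (H3), $g\in L^1$ and $\bar g=c_+$. By (4), $f=Ug$ almost everywhere, and Theorem 4(i) gives (a).

Monotonicity of the tail gives
$$\frac{e^{-\kappa\delta}}\delta\int_t^{t+\delta}f(x,s)\,ds\le f(x,t)\le\frac{e^{\kappa\delta}}\delta\int_{t-\delta}^tf(x,s)\,ds .\tag{10}$$
Together with Theorem 4(ii), this proves (b).

For (c), an irreducible chain with a stationary probability is positive Harris on an absorbing set of full measure [15]. For such a chain satisfying (N), Alsmeyer's theorem [1, Theorem 1] states that $Ug_0(x,t)\to\bar g_0$ for $\pi$-a.e. $x$, provided $g_0$ is continuous in $t$ and
$$\int\sum_{j\in\mathbb Z}\sup_{j\le t<j+1}|g_0(x,t)|\,\pi(dx)<\infty .$$
Apply it to $g_0(x,t)=\int_t^{t+\delta}g(x,s)\,ds$ for rational $\delta>0$, and use (10).

If $B\ge0$ and (H3) fails, then $g\ge0$, $f=Ug$ and $\iint g=\infty$. Applying Theorem 4(i) to integrable truncations of $g$ proves the necessity of (H3).

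### Positivity

We express $c_\pm$ through a two-sided series. This extends an i.i.d. representation of Enriquez, Sabot and Zindy [7], and (11) below is an analogue of the time-change formula of [3].

Define a σ-finite measure on two-sided paths by
$$M(d\omega)=\mathbf Q(d\omega_{\le0})\,h(X_0)^{-1}\,P_{X_0}(d\omega_{>0}).$$
Its forward marginal is $P_\nu$. Extend $\Pi_n$ to $n<0$ by $\Pi_n=\Pi_{n-1}A_n$. The definition of $Q$ and stationarity give $M[A_1^\kappa\,W\circ\theta]=M[W]$ for $W\ge0$. Iterating, and substituting to handle negative $n$, we obtain
$$M[\Pi_n^\kappa\,W\circ\theta^n]=M[W;\Pi_{-n}\ne0],\qquad n\in\mathbb Z .\tag{11}$$
Terms with $\Pi_n=0$ are read as zero.

Almost everywhere $\Pi_n\to0$ as $n\to\pm\infty$. Let $I$ be the first index at which $\Pi_n$ is maximal. Apply (11) to $W1_{\{I=-n\}}$ and sum over $n$:
$$M[W]=M\Big[\sum_{n\in\mathbb Z}\Pi_n^\kappa\,W\circ\theta^n;\ I=0\Big].\tag{12}$$
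In particular, a shift-invariant event that is null on $\{I=0\}$ is null.

Put $Y_n=\sum_{k>n}\Pi_{k-1}B_k=\Pi_n\,R\circ\theta^n$. By (12) and (H3), the sum $\sum_n|Y_n^{\langle\kappa\rangle}-Y_{n+1}^{\langle\kappa\rangle}|$ is integrable on $\{I=0\}$. So $Y=\lim_{n\to-\infty}Y_n$ exists and is finite $M$-a.e. Now apply (12) to the integrand defining $c_\pm$. The sum telescopes, giving
$$c_\pm=(\kappa\mu)^{-1}M[Y_\pm^\kappa;\ I=0].$$
Thus $c_+=0$ if and only if $Y\le0$ $M$-a.e.

Let $s(x)$ be the essential supremum of $R$ under $P_x$. The variable $Y-R$ is a finite function of the past, and given the past, $R$ has its $P_{X_0}$-law. If $c_+=0$, it follows that $s(X_0)\le-(Y-R)<\infty$ almost everywhere.

Conversely, suppose $\pi(s\le L)>0$ for some $L$. By (11), $R\circ\theta^{-n}\le s(X_{-n})$ almost everywhere. By ergodicity, $Y_{-n}\le L\Pi_{-n}$ for infinitely many $n$. Hence $Y\le0$ and $c_+=0$.

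Finally, if $c_++c_-=0$, then $Y=0$. So $R$ is a function of the past, and is $P_x$-a.s. constant for $\pi$-a.e. $x$. The converse follows from the boundedness criterion just proved. This proves (d). ∎

## 5. Proof of Theorem 2

Let $V=|A_1|+|B_1|$. By (M), a variable $V^*$ with $P(V^*>s)=\sup_xP_x(V>s)$ has a finite $\kappa$-th moment. Under every $P_x$, both $|\Pi_n|$ and $|\Pi_{n-1}B_n|$ are stochastically dominated by a product of $n$ independent copies of $V^*$. Hence, for fixed $n$, $|\Pi_n|^\kappa$ is uniformly integrable over $x$, and
$$\sup_xP_x(|R_n|>t)=o(t^{-\kappa}).\tag{13}$$
Put $P_sf(x)=E_x[|A_1|^sf(X_1)]$.

### 5.1 Two lemmas

**Lemma 5.** Assume (M), and that $P_\kappa h=h$ with $h$ and $1/h$ bounded. Assume that $Q$ has an ergodic stationary law $\pi$, and that $\sup_xE_x|\Pi_n|^s$ decays geometrically for some $s\in(0,\kappa)$. Then (H1)–(H3) hold and $\sup_{x,t}t^\kappa P_x(|R|>t)<\infty$.

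*Proof.* Since $E_x|\Pi_n|^\kappa$ is bounded, Hölder's inequality gives geometric decay for every $s\in(0,\kappa)$. Fix such an $s>\kappa-1$. Then $\bar R=\sum_k|\Pi_{k-1}B_k|$ satisfies $\sup_xE_x\bar R^s<\infty$, and (H2) holds.

By (M), $\sup_xQ_x[|S_1|]<\infty$. For small $\delta>0$,
$$Q_x(S_n\le\delta n)\le Ce^{(\kappa-s)\delta n}E_x|\Pi_n|^s$$
decays geometrically, uniformly in $x$. Hence $\mu>0$. Stopping at the first entrance to $[t,t+1]$ also gives
$$\sup_{x,t}\sum_nQ_x(S_n\in[t,t+1])<\infty .\tag{14}$$

Consider the set of $t\in[j,j+1]$ for which exactly one of $\epsilon R$ and $\epsilon(R-B_1)$ exceeds $e^t$. Its length is at most $1\wedge Ve^{-j}$, and it is empty unless $\bar R>e^j$. Since $\bar R\le V(1+\bar R\circ\theta)$, we have $P_x(\bar R>e^j\mid\mathcal F_1)\le C(1\wedge Ve^{-j})^s$. The expected integral of $e^{\kappa t}$ over this set is therefore at most
$$\gamma_j=Ce^{\kappa j}E(1\wedge V^*e^{-j})^{1+s}.$$
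Because $1+s>\kappa$, we have $\sum_{j\in\mathbb Z}\gamma_j\le CE(V^*)^\kappa<\infty$. As $\nu$ is finite, this proves (H3).

It also shows that the function $g$ of Section 4 satisfies $\int_j^{j+1}|g(\hat x,t)|\,dt\le C\gamma_j$ for all $\hat x$. From $f\le U|g|$, (14) and (10), it follows that $f$ is bounded. ∎

Below, $\varphi$ is Lipschitz and nondecreasing, equal to 0 on $(-\infty,1/2]$ and to 1 on $[2,\infty)$. For $v\ne0$ put
$$F_\varphi(x,v)=|v|^{-\kappa}E_x\varphi(vR)/h(x).$$
This is bounded, by Lemma 5. For $\delta<1/4$,
$$|\varphi(y)-\varphi(y')|\le C\delta\,1_{\{|y|>1/4\}}+1_{\{|y-y'|>\delta\}}.\tag{15}$$

**Lemma 6.** Assume (C1) and the hypotheses of Lemma 5. Suppose that, for large $n$ and every $x$, a random state $\tilde X_n$ can be defined jointly with the $Q_x$-path so that:

(α) for fixed $n$, the laws of $\tilde X_n$ are absolutely continuous with respect to $\pi$, uniformly in $x$;

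(β) for each $\varphi$, $\sup_v|F_\varphi(X_n,v)-F_\varphi(\tilde X_n,v)|\le\delta_n$, for constants $\delta_n\to0$ independent of $x$.

Then $F(x,\epsilon,t)$ converges uniformly in $x$, and the two limits sum to $c_*$.

*Proof.* We have
$$Q_x[F_\varphi(X_n,v\Pi_n)]=|v|^{-\kappa}E_x\varphi(v(R-R_n))/h(x).$$
By (13), (15) and Lemma 5, this differs from $F_\varphi(x,v)$ by $o(1)$ as $v\to0$, uniformly in $x$.

Put $m_\varphi=\int s^{-\kappa}d\varphi(s)$. Theorem 1(b) and monotonicity of tails give, for each $L$,
$$\sup_{1/L\le|z|\le L}\big|F_\varphi(y,zv)-m_\varphi c(y,\operatorname{sgn}(zv))\big|\to0\quad\text{in }\pi\text{-measure}.$$
Let $k_n(x,\epsilon)=Q_x[c(\tilde X_n,\epsilon\operatorname{sgn}\Pi_n)]$. Since $Q_x[|S_n|]\le Cn$, conditions (α) and (β) yield
$$\limsup_{v\to0}\ \sup_x\big|F_\varphi(x,v)-m_\varphi k_n(x,\operatorname{sgn}v)\big|\le\delta_n .$$
So $k_n$ converges uniformly to some $k$, and $F_\varphi\to m_\varphi k$ uniformly. Clearly $k(x,1)+k(x,-1)=c_*$. Finally, squeeze $1_{(1,\infty)}$ between functions $\varphi$ with $m_\varphi$ close to 1. ∎

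Note that (1) is solvable exactly when $R$ is $P_x$-a.s. constant for $\lambda$-a.e. $x$. One direction is immediate. For the other, (1) gives $R_n=r(X_0)-\Pi_nr(X_n)$, and the last term tends to zero in probability by stationarity.

### 5.2 Setting I

Let $0<s\le\kappa$. The measures $P_s^m(x,\cdot)$ are uniformly absolutely continuous with respect to $\lambda$. A bounded sequence of functions $f_j$ has a subsequence converging weak\* in $L^\infty(\lambda)$. Along it, $P_s^mf_j$ converges boundedly and pointwise. By Egorov's theorem, $P_s^{2m}f_j$ converges uniformly. Thus $P_s^{2m}$ is compact on the bounded measurable functions.

Since $\inf P_s1>0$, the spectral radius $r_s$ of $P_s$ is positive. The Krein–Rutman theorem gives a nonzero $f\ge0$ with $P_s^{2m}f=r_s^{2m}f$. Then $h_s=\sum_{j<2m}r_s^{-j}P_s^jf$ satisfies $P_sh_s=r_sh_s$.

Absolute continuity forces $\lambda(h_s>0)>0$. The set $\{h_s=0\}$ is absorbing, so it is $\lambda$-null by ergodicity. For small $\delta$ we therefore have $\inf_xP_x(h_s(X_m)>\delta,\ |\Pi_m|>\delta)\ge1/2$. Hence $\inf h_s>0$, and $E_x|\Pi_n|^s\asymp r_s^n$ uniformly in $x$. In particular $r_s=e^{\Lambda(s)}$. Take $h=h_\kappa$.

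The $\lambda$-densities of $\lambda Q^n$, $n\ge m$, are uniformly integrable. A weak limit point of their averages is a stationary law $\pi\ll\lambda$. The kernels $P$ and $Q$ are equivalent, so they have the same absorbing sets. Hence $\pi$ is ergodic and equivalent to $\lambda$, and (N) holds.

For (C1), sample $\omega$ from $Q_\pi$. Obtain $\omega'$ by resampling the segment up to time $m$, conditionally independently given $X_m$. Since $Q^m(x,\cdot)\ll\pi$, the laws of $(X_0',\omega)$ and $(X_0,\omega')$ are absolutely continuous with respect to $\pi\otimes Q_\pi$. This is the required pair.

Lemma 6 applies with $\tilde X_n=X_n$, and Theorem 1(d) gives the positivity statements.

### 5.3 Setting II

The construction of $h$ follows the classical theory of summable variations [17]. Since $\operatorname{var}_1\log p$ and $\operatorname{var}_1\log|a|$ are finite, (M) holds, also with $b^*(\zeta_1)$ in place of $B_1$. Put
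$$v_k=\sum_{j>k}\big(\operatorname{var}_j\log p+(1+\kappa)\operatorname{var}_j\log|a|\big),\qquad k\ge0 .$$

**The eigenfunction.** For $s\le\kappa$, the operator $P_s$ preserves the class of positive $f$ with $\operatorname{var}_k\log f\le v_k$ for all $k\ge0$. Also, $\sup P_s^n1$ is submultiplicative and $\inf P_s^n1$ is supermultiplicative. Therefore
$$e^{-v_0}\le e^{-n\Lambda(s)}P_s^n1\le e^{v_0}.$$
By Fatou's lemma, $h_0=\liminf_nP_\kappa^n1$ satisfies $P_\kappa h_0\le h_0$. The decreasing limit $h=\lim_nP_\kappa^nh_0$ belongs to the same class, lies in $[e^{-2v_0},e^{v_0}]$, and satisfies $P_\kappa h=h$.

Let $\bar P_x$ and $\bar Q_x$ be the laws of $(\zeta_1,\zeta_2,\dots)$. If $x$ and $x'$ share their last $k\ge0$ letters, comparing finite-dimensional densities gives
$$\bar P_x\le e^{v_k}\bar P_{x'},\qquad\bar Q_x\le e^{3v_k}\bar Q_{x'}.\tag{16}$$

**The stationary law.** Fix $x_0$. By (16), the averages of the shifts of $\bar Q_{x_0}$ have bounded densities with respect to $\bar Q_{x_0}$. A subsequence converges setwise to a shift-invariant law. Let $\pi$ be the law of the past in its two-sided extension. Along this subsequence, $n^{-1}\sum_{j<n}Q^jf(x_0)\to\pi(f)$ for every quasilocal $f$. As $Q$ preserves quasilocality, $\pi Q=\pi$.

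If a shift-invariant event $H$ of letter sequences has positive probability, then $\inf_x\bar Q_x(H)>0$ by (16). Since $\bar Q_{X_n}(H)\to1_H$ almost surely, $H$ has probability one. So $\pi$ is ergodic. Lemma 5 now applies to $R$, and also to $R^*=\sum_k|\Pi_{k-1}|b^*(\zeta_k)$.

The laws $\pi$ and $\lambda$ may be mutually singular. However, both give the last $k$ letters a law equivalent to $\rho^{\otimes k}$. Uniform approximation by functions of finitely many letters therefore shows:
$$\text{a quasilocal function vanishes }\pi\text{-a.e. if and only if it vanishes }\lambda\text{-a.e.}\tag{17}$$

**Condition (C1).** Take $X_0$ and $X_0'$ independent with law $\pi$. Append to both the same letters, drawn from $\bar Q_{X_0}$. By (16) and summability, this is an asymptotic pair for the product metric.

We check (N) by Livšic's regularity argument. If (N) fails, then for some $\xi>0$ and some measurable $\chi$ of modulus one,
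$$e^{i\xi S_n}=\chi(X_0)/\chi(X_n)\qquad Q_\pi\text{-a.s.}\tag{18}$$
The states $X_n$ and $X_n'$ share their last $n$ letters, and their laws are at most $e^{3v_0}\pi$. Approximating $\chi$ in $L^1(\pi)$ by functions of finitely many letters gives $\chi(X_n')/\chi(X_n)\to1$ in probability. Hence $\chi(X_0')=e^{i\xi D}\chi(X_0)$ almost surely.

Fix a typical $X_0$ and a typical letter sequence. Then $D$ is a quasilocal function of $X_0'$, so $\chi$ has a quasilocal version of modulus one. For this version, $|e^{i\xi S_1}-\chi(X_0)/\chi(X_1)|$ is a quasilocal function of $X_1$. By (17) it vanishes $P_\lambda$-a.s., contrary to hypothesis.

**Uniform convergence.** Put $\tilde X_n=X'\zeta_1\cdots\zeta_n$, where $X'$ has law $\pi$ and is independent of the path. By (16), the law of $\tilde X_n$ is at most $e^{3v_0}\pi$. This gives (α).

Suppose two initial states share their last $n$ letters, with $n$ large, and we append the same letters to both. The resulting series satisfy
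$$|R-R'|\le C\,(e^{v_n}-1+\operatorname{var}_nb)\,R^* .\tag{19}$$
Combine (15), (16), (19), the bound $\operatorname{var}_n\log h\le v_n$, and the tail bounds of Lemma 5 for $R$ and $R^*$. This gives (β), so Lemma 6 applies.

Finally, let $\Delta(x)=E[1\wedge|R-\tilde R|]$, for two independent copies under $P_x$. By (16) and (19), $\Delta$ is quasilocal. Theorem 1(d) and (17) show that $c_*=0$ exactly when $\Delta=0$ $\lambda$-a.e., that is, exactly when (1) is solvable. ∎

## 6. Proof of Proposition 3

**(a)** Replace $w_k$ by $w_k\wedge\frac12$ for $k\ge1$, and put $w_0=1$. Let the $\zeta_k$ be i.i.d. and uniform on the interval of length one for which $Ee^{\zeta_k}=1$. Put
$$\log A_n=\sum_{j\ge0}(w_j-w_{j+1})\zeta_{n-j},\qquad B_n=1 .$$
Then $\operatorname{var}_k\log a\le w_k$. In $S_n$, the coefficient of $\zeta_k$ is $1-w_{n-k+1}$ for $1\le k\le n$. The coefficients for $k\le0$ lie in $[0,1]$ and sum to $\sum_{j=1}^nw_j=o(n)$. Hence
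$$\Lambda(s)=\log Ee^{s\zeta_1}.$$
This function is strictly convex and vanishes at 0 and 1.

Equation (1) has no solution, because $R$ is strictly increasing in $\zeta_1$. For nonarithmeticity, suppose (18) holds under $P_\lambda$, and resample $\zeta_{\lfloor n/2\rfloor}$. The right side changes by $o(1)$ in probability, by finite-dimensional approximation of $\chi$. The left side does not, since the coefficient of this letter tends to 1. This is a contradiction.

Convexity gives $\Lambda(1-w)\le2w\Lambda(\frac12)$ for $0\le w\le\frac12$. Since $\Lambda\le0$ on $[0,1]$,
$$\log E_\lambda\Pi_n\le2\Lambda(\tfrac12)\sum_{j=1}^nw_j\to-\infty .$$
So $E_\lambda R_n=o(n)$. Also, for some $\delta>0$,
$$P_\lambda(R-R_n>1)\le\sum_{k\ge n}E_\lambda\Pi_k^{1/2}\le Ce^{-\delta n}.$$
Therefore
$$\int_0^{e^{\delta n}}P_\lambda(R>t)\,dt=E_\lambda[R\wedge e^{\delta n}]\le E_\lambda R_n+1+C=o(n).$$
This forces $\liminf_t tP_\lambda(R>t)=0$.

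**(b)** Let $\mathcal X=[1,2]^{\mathbb N}$ with the uniform product law $\pi$. Let $X_1$ be the shift of $X_0=(x_1,x_2,\dots)$. Put $B_1=1$. Let $A_1=e^{x_1}$ with probability $e^{-x_1}$, and $A_1=0$ otherwise.

Then (H1)–(H3) hold with $\kappa=1$, $h=1$ and $c(x,1)=2/3$. The resampling argument of part (a) proves (N).

Under $P_x$, consecutive possible values of $R$ have ratio at least $e$. Thus, for every $x$ and $t$, at least one of the ratios
$$\frac{F(x,1,\sqrt e\,t)}{F(x,1,t)},\qquad\frac{F(x,1,et)}{F(x,1,\sqrt e\,t)}$$
equals $\sqrt e$. Convergence in measure to $2/3$ is impossible. ∎
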